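# Time Reversal in Neutral Mesons: Exact Inequalities without Ideal Tags

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay time distributions of neutral mesons that are compatible with T invariance are determined exactly. The width difference, CPT violation, wrong-sign amplitudes, mistags and efficiencies are arbitrary. The only condition on the observed channels is that rescattering does not make their decay matrices complex. For distributions with one channel in common, T invariance implies an inequality among their cosine and sine coefficients, and this inequality exhausts its consequences for those coefficients. A second test uses only the signs of the temporal asymmetries. Neither test needs normalized rates or entanglement, and the published BaBar coefficients violate both. The condition on rescattering cannot be dropped, and a lower bound is given on how badly it must fail to imitate the data.

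## 1. Introduction

In his survey of flavour physics [1], Bernabéu presented a T test for entangled $B$ mesons, obtained with Bañuls [2]. For a hermitian Hamiltonian, in the limit $\Delta\Gamma=0$, the asymmetry under exchange of the leptonic and $J/\psi K_S$ decay times is T-odd. Outside that limit the reversed transition requires a CP tag, which hadronic machines cannot provide. The CP tag was later implemented with $J/\psi K_L$ [3], and BaBar observed the asymmetry at $14\sigma$ [4].

The interpretation of these measurements rests on knowing which states the decays select.

- Applebaum et al. [5] identified the effects of wrong-sign decays and of CPT violation in decay, to first order in the small parameters. See also [6].
- Bernabéu, Botella and Nebot [7] separated genuine from fake asymmetries, taking $\Delta\Gamma=0$ and no wrong-sign leptons.
- Fidecaro, Gerber and Ruf [8] and Schubert [9] argued that the usual sine term already proves T violation, given a single decay amplitude and the usual flavour selection rules.
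- The closest work is [10], where an asymmetry is built for any pair of exclusive channels. It requires survival probabilities, which cancel in a cyclic sum over three pairs. Each rate must still be normalized to the flavour-averaged partial widths of its channels.

This paper asks which time distributions a T-invariant theory can produce when the tags and normalizations are unknown. The viewpoint is that of semi-device-independent tests in quantum information [11]. The main result concerns two distributions with a common decay channel. If $(C_1,S_1)$ and $(C_2,S_2)$ are their cosine and sine coefficients, T invariance requires

$$
\boxed{\;|S_1(1+C_2)-S_2(1+C_1)|\;\le\;|S_1|\sqrt{1-C_2^2-S_2^2}+|S_2|\sqrt{1-C_1^2-S_1^2}\;}\tag{1}
$$

No expansion is involved, and every set of coefficients allowed by (1) is a limit of T-invariant ones. To my knowledge, this inequality and those of Sections 5 and 6 are new.

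Section 2 fixes the notation and the hypothesis, and Section 3 finds all T-invariant distributions. Inequality (1) is proved in Section 4 and the sign test in Section 5. Section 6 deals with final state interactions. B-factories and hadronic machines are discussed in Section 7, and Section 8 gives an outlook.

## 2. Decay rates and T invariance

In the Weisskopf-Wigner approximation, the $P^0$–$\bar P^0$ system evolves with $H=M-i\hat\Gamma/2$. Let $v_L,v_H$ be unit eigenvectors, with eigenvalues $\mu_{L,H}=m_{L,H}-i\Gamma_{L,H}/2$ and $\Gamma_{L,H}>0$. We write
$$\Delta m=m_H-m_L>0,\qquad \Delta\Gamma=\Gamma_H-\Gamma_L,\qquad \Gamma=(\Gamma_L+\Gamma_H)/2 .$$

A *channel* $f$ is any selection of final states $n$, with time-independent efficiencies $\epsilon_f(n)\ge0$. Let $A_n$ be the row formed by the amplitudes for $P^0\to n$ and $\bar P^0\to n$. The channel is described by the positive semidefinite matrix
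$$D_f=\sum_n\epsilon_f(n)\,A_n^\dagger A_n .$$
This covers inclusive and mistagged samples as well as exclusive decays. Define
$$a_f=v_L^\dagger D_fv_L,\qquad b_f=v_H^\dagger D_fv_H,\qquad w_f=v_L^\dagger D_fv_H ,$$
so that $|w_f|^2\le a_fb_f$. We take $a_f,b_f>0$, since otherwise the channel shows no oscillation.

The antisymmetric two-meson state is proportional to $v_L\otimes v_H-v_H\otimes v_L$. The amplitude for a decay to $n$, followed after a time $t$ by a decay to $n'$, is therefore proportional to
$$(A_nv_L)(A_{n'}v_H)e^{-i\mu_Ht}-(A_nv_H)(A_{n'}v_L)e^{-i\mu_Lt}.$$
Squaring and summing with the weights $\epsilon_f(n)\epsilon_g(n')$ gives

$$
I(f,g;t)\propto e^{-\Gamma t}\Big[\cosh\tfrac{\Delta\Gamma t}{2}+X_{fg}\sinh\tfrac{\Delta\Gamma t}{2}+C_{fg}\cos\Delta mt+S_{fg}\sin\Delta mt\Big],
$$

$$
X_{fg}=\frac{b_fa_g-a_fb_g}{a_fb_g+b_fa_g},\qquad C_{fg}+iS_{fg}=\frac{-2\,w_f^*w_g}{a_fb_g+b_fa_g}.\tag{2}
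$$

In particular $C_{fg}^2+S_{fg}^2\le1$. Under $f\leftrightarrow g$ the coefficient $C$ is even, while $X$ and $S$ are odd and make up the temporal asymmetry.

The hypothesis to be tested is the following.

**(T)** *For some choice of the phases of $P^0$ and $\bar P^0$, the matrix $H$ is symmetric and the matrices $D_f$ of the observed channels are real.*

The symmetry of $H$ follows from T invariance alone. For the decay amplitudes, T invariance gives Watson's relation $A=\mathcal SA^*$, where $\mathcal S$ is the strong scattering matrix. It makes $D_f$ real in two cases:

- the channel includes, with a common efficiency, all states connected by rescattering, as for ideal inclusive semileptonic decays;
- the two entries of each $A_n$ share one strong phase.

A condition of this kind also underlies the earlier tests [5,7,9,10], and we return to it in Section 6. Nothing else is assumed. In particular, wrong-sign amplitudes may have any size, and the channels need not be related by CP or CPT.

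## 3. T-invariant time distributions

By a *T-invariant model* we mean a symmetric $H$ together with real matrices $D_f\ge0$ obeying the unitarity condition $\sum_fD_f\le\hat\Gamma$.

**Theorem 1.** *Under (T) there is a number $\zeta\in[0,1)$, and for each channel a pair of real numbers $(k_f,y_f)$ with $|k_f|<1$ and*
$$k_f^2+y_f^2+\zeta^2\le1,\tag{3}$$
*such that, with $N_{fg}=1-k_fk_g$,*
$$X_{fg}=\frac{k_g-k_f}{N_{fg}},\qquad C_{fg}=-\frac{\zeta^2+y_fy_g}{N_{fg}},\qquad S_{fg}=\frac{\zeta\,(y_f-y_g)}{N_{fg}}.\tag{4}$$
*Conversely, fix $\mu_L$ and $\mu_H$. Any finite set of such parameters with $\zeta^2<\Gamma_L\Gamma_H/(\Gamma^2+\Delta m^2)$ is realized by a T-invariant model with these eigenvalues.*

*Proof.* Choose the phase of $v_L$ so that $v_L^Tv_L\ge0$. Its real and imaginary parts are then orthogonal, and the real part is at least as long as the imaginary part. Since $H=H^T$ and $\mu_L\ne\mu_H$, we also have $v_L^Tv_H=0$, which fixes $v_H$ up to a phase. There is thus a real orthonormal basis $e_1,e_2$ in which

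$$v_L=\cos\alpha\;e_1+i\sin\alpha\;e_2,\qquad v_H=\sin\alpha\;e_1+i\cos\alpha\;e_2 ,\tag{5}$$

with $0\le\alpha<\pi/4$. The value $\pi/4$ is excluded because the eigenvectors are independent. Put $\zeta=v_L^\dagger v_H=\sin2\alpha$ and $c=\cos2\alpha$.

In this basis a real $D_f$ can be written as
$$D_f=n_f\begin{pmatrix}1+k_f/c&y_f/c\\ y_f/c&1-k_f/c\end{pmatrix},\qquad n_f>0,\tag{6}$$
and its positivity is condition (3). From (5) and (6),
$$a_f=n_f(1+k_f),\qquad b_f=n_f(1-k_f),\qquad w_f=n_f(\zeta+iy_f).\tag{7}$$
Substitution in (2) gives (4).

For the converse, define $v_L,v_H$ by (5) and $D_f$ by (6), and set
$$H=(\mu_L\,v_Lv_L^T-\mu_H\,v_Hv_H^T)/c .$$
This matrix is symmetric. It has the required eigenvectors and eigenvalues, because $v_L^Tv_L=-v_H^Tv_H=c$.

The real matrix $\hat\Gamma=i(H-H^\dagger)$ has diagonal elements $\Gamma_L,\Gamma_H$ between the eigenvectors, and $v_L^\dagger\hat\Gamma v_H=(\Gamma+i\Delta m)\zeta$. The last equality is the Bell-Steinberger relation [12]. The bound on $\zeta$ makes $\hat\Gamma$ positive definite. The $n_f$ do not appear in (4), so they can be taken small enough that $\sum_fD_f\le\hat\Gamma$. ∎

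The overlap $\zeta$ measures T-even, CPT-violating mixing, and it need not vanish when $\Delta\Gamma=0$. A sine term is therefore possible under (T). However, the single parameter $\zeta$ serves all channels, and this constrains the sine terms jointly.

## 4. Three-channel inequality

Fix a channel $g$ and partners $f_1,\dots,f_m$. Write $C_j=C_{f_jg}$, $S_j=S_{f_jg}$ and $R_j=(1-C_j^2-S_j^2)^{1/2}$.

**Theorem 2.** *Under (T), for all $i,j$,*
$$|S_i(1+C_j)-S_j(1+C_i)|\le|S_i|R_j+|S_j|R_i .\tag{8}$$
*Conversely, any points $(C_j,S_j)$ of the closed unit disc that satisfy (8) are a limit of the coefficients of T-invariant models, for any prescribed masses and widths.*

*Proof.* For real $p$, let $E_p$ be the filled ellipse $(1+C+pS)^2+C^2+S^2\le1$. Expanding, this condition reads
$$(1+p^2)S^2\le-2(1+C)(C+pS).\tag{9}$$

*Necessity.* If $\zeta=0$, all $S_j$ vanish and (8) is trivial. Otherwise put
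$$p=y_g/\zeta,\qquad q_j=y_{f_j}/\zeta,\qquad \nu_j=N_{f_jg}/\zeta^2 .$$
Then (4) becomes
$$S_j=\frac{q_j-p}{\nu_j},\qquad C_j=-\frac{1+pq_j}{\nu_j}.\tag{10}$$
Since $2(1-k_fk_g)\ge(1-k_f^2)+(1-k_g^2)$, condition (3) gives
$$2\nu_j\ge2+p^2+q_j^2 .\tag{11}$$
From (10),
$$C_j+pS_j=-\frac{1+p^2}{\nu_j},\qquad 1+C_j=\frac{\nu_j-1-pq_j}{\nu_j}.$$
With these expressions, (9) reads $(q_j-p)^2\le2(\nu_j-1-pq_j)$, which is (11). All the points thus lie in the same $E_p$, that is,
$$|1+C_j+pS_j|\le R_j .\tag{12}$$
Inequality (8) now follows from the identity
$$S_i(1+C_j)-S_j(1+C_i)=S_i(1+C_j+pS_j)-S_j(1+C_i+pS_i).$$

*Sufficiency.* If all $S_j$ vanish, take $\zeta=0$, all $k=0$, $y_g=1$ and $y_{f_j}=-C_j$. Suppose then that some $S_i\neq0$.

For $S_j\ne0$, the solutions $p$ of (12) form an interval with centre $-(1+C_j)/S_j$ and half-width $R_j/|S_j|$. Inequality (8) says that these intervals meet pairwise, so they have a common point $p$. For $S_j=0$, inequality (8) gives $1+C_j\le R_j$, and (12) holds for every $p$. Hence all the points lie in one $E_p$.

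The ellipse $E_p$ contains $(-\tfrac12,0)$ in its interior and is the closure of that interior. It is therefore enough to realize interior points. For these, $1+C_j>0$ and (9) is strict, so $C_j+pS_j<0$. Define
$$\nu_j=-\frac{1+p^2}{C_j+pS_j}>0,\qquad q_j=p+\nu_jS_j .$$
Then (10) holds, and (11) holds strictly. For small $\zeta>0$, choose
$$y_g=\zeta p,\qquad k_g=\sqrt{1-\zeta^2(1+p^2)},\qquad y_{f_j}=\zeta q_j,\qquad k_{f_j}=\frac{1-\zeta^2\nu_j}{k_g}.$$
This gives $N_{f_jg}=\zeta^2\nu_j$, so (4) reproduces the prescribed coefficients. Condition (3) holds with equality for $g$. It holds for $f_j$ when $\zeta$ is small enough, because
$$1-k_{f_j}^2=\zeta^2(2\nu_j-1-p^2)+O(\zeta^4)>\zeta^2(1+q_j^2).$$
Theorem 1 supplies the model. ∎

The theorem has three immediate consequences.

**Three channels are the minimum.** For $m=1$ there is no constraint. The construction works for every sufficiently small $\zeta$, so two pairs with no channel in common are also unconstrained. With unrestricted tags, neither the temporal asymmetry of [1] nor the difference $\Delta S_T^+=S_{K_L\ell^-}-S_{\ell^+K_S}$ of [4] is by itself a null test of T. The models that show this have tags far from ideal, and excluding them requires further information such as (8).

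**The ideal test is recovered.** In the ideal case the two flavour tags give $(C_2,S_2)=-(C_1,S_1)$. Inequality (8) then reduces to $|S_1|\le|S_1|R_1$, which fails for every $S_1\ne0$.

**Opposite sine terms require a negative cosine term.** If $S_1S_2<0$, one of the two pairs has $pS_j\ge0$. For that pair (12) gives $1+C_j\le R_j$, that is,
$$S_j^2\le-2C_j(1+C_j)\le\tfrac12 .\tag{13}$$

## 5. Cycles of temporal asymmetries

T invariance also constrains the sine coefficients alone.

**Theorem 3.** *Under (T), if $S_{fg}\ge0$ and $S_{gh}\ge0$, then*
$$S_{fh}\ge\min(S_{fg},S_{gh}).\tag{14}$$
*Moreover, there is no cycle of channels $f_1,\dots,f_m,f_{m+1}=f_1$ with $S_{f_jf_{j+1}}>0$ for all $j$.*

*Proof.* The denominators in (4) are positive and satisfy a triangle inequality:
$$2(N_{fg}+N_{gh}-N_{fh})=(1+k_g)(1-k_f)(1-k_h)+(1-k_g)(1+k_f)(1+k_h)\ge0 .$$
With $s=\min(S_{fg},S_{gh})\ge0$, equation (4) gives
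$$N_{fh}S_{fh}=N_{fg}S_{fg}+N_{gh}S_{gh}\ge s\,(N_{fg}+N_{gh})\ge s\,N_{fh}.$$
This proves (14). Around any cycle, (4) gives $\sum_jN_{f_jf_{j+1}}S_{f_jf_{j+1}}=0$, so the terms cannot all be positive. ∎

The step from the triangle inequality to (14) is the argument for "moderate transitivity" in choice theory [13]. The cycle condition plays the part of Kolmogorov's criterion for detailed balance. Since it involves only signs, it is unaffected by any positive dilution factor.

## 6. Final state interactions

Rescattering can make an observed $D_f$ complex even when T is exact. Together with CPT violation in decay, this is the mechanism behind the fake asymmetries found in [5,9].

No test based on the coefficients (2) can exclude this possibility altogether. Given any values of $a_f,b_f,w_f$, take a symmetric $H$ with $\zeta=0$ and define the $D_f$ by those values, rescaled by a small common factor. For each final state $n$, add an unobserved state $n'$ with $A_{n'}=A_n^*$, and let $\mathcal S$ exchange $n$ and $n'$. This $\mathcal S$ is symmetric and unitary, and Watson's relation holds. The remainder $\hat\Gamma-\sum_f(D_f+D_f^*)$ is real and positive, so it can be assigned to other channels. The resulting theory conserves T and reproduces the data.

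The required size of the effect can nevertheless be bounded from below. In the flavour basis where $H$ is symmetric, define
$$\tau_f=\frac{|\mathrm{Im}\,(D_f)_{12}|}{\sqrt{a_fb_f}} .$$
The denominator is the geometric mean of the partial widths of the two eigenstates, so the overall efficiency cancels. An imaginary part that is small compared with $\mathrm{Tr}\,D_f$ gives a large $\tau_f$ only if one eigenstate hardly decays into $f$.

**Theorem 4.** *Let $H$ be symmetric and the $D_f\ge0$ arbitrary. If $S_{fg}>0$ on every link $(f,g)$ of a cycle, then*
$$\max_f\tau_f\;\ge\;\min_{(f,g)}\frac{S_{fg}}{\sqrt{S_{fg}^2+(1+C_{fg})^2}},\tag{15}$$
*where $f$ runs over the channels of the cycle and $(f,g)$ over its links.*

*Proof.* In the basis (5), the imaginary part of $D_f$ contributes a term $i\delta_f(e_1e_2^T-e_2e_1^T)$, with $|\delta_f|=|\mathrm{Im}(D_f)_{12}|$. This term adds $-\delta_f$ to $w_f$, so
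$$\mathrm{Re}\,w_f=\tfrac12\zeta\,\mathrm{Tr}D_f-\delta_f\ge-|\delta_f| .$$
The points $z_f=w_f/\sqrt{a_fb_f}$ therefore satisfy $|z_f|\le1$ and $\mathrm{Re}\,z_f\ge-\tau_f$.

By (2), $C_{fg}+iS_{fg}=-\kappa\,z_f^*z_g$, where
$$\kappa=\frac{2\sqrt{a_fb_fa_gb_g}}{a_fb_g+b_fa_g}\in(0,1].$$
On each link, $S_{fg}>0$ implies $z_f^*z_g=Pe^{-i\phi}$ with $0<P\le1$ and $0<\phi<\pi$. The closed polygon with vertices $z_f$ thus winds clockwise around the origin, and some link meets the negative real axis.

Let $d$ be the distance from the origin to the line through that link. One of its endpoints has $\mathrm{Re}\,z\le-d$, so $\max_f\tau_f\ge d$.

Since $(1-|z_f|^2)(1-|z_g|^2)\ge0$, we have $|z_f-z_g|^2\le1+P^2-2P\cos\phi$. Hence
$$d=\frac{P\sin\phi}{|z_f-z_g|}\ge F(P),\qquad F(P)=\left[1+\Big(\frac{1/P-\cos\phi}{\sin\phi}\Big)^2\right]^{-1/2}.$$
The function $F$ increases on $(0,1]$, so $d\ge F(\kappa P)$. Finally, $S_{fg}=\kappa P\sin\phi$ and $C_{fg}=-\kappa P\cos\phi$. Therefore $F(\kappa P)$ is the ratio in (15) for this link. ∎

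The bound is attained for a four-cycle with $C=0$ and $S=s$ on every link, which is the pattern of the $B$ system. Take $\zeta=0$, $a_f=b_f$, and the points $z=e^{i\theta}(1,-is,-1,is)$ with $\tan\theta=1/s$. Then every $\tau_f$ equals $s/\sqrt{1+s^2}$.

## 7. B-factories and hadronic machines

BaBar has published $C$ and $S$ for both time orderings of four pairs of channels [4,14]. Table 1 takes the more precise ordering of each pair and orients it using $S_{gf}=-S_{fg}$. Statistical and systematic errors are added in quadrature. Here $\ell^\pm$ are the flavour-tag samples, while $K_S$ and $K_L$ stand for $c\bar cK_S$ and $J/\psi K_L$.

**Table 1.** Coefficients from [14], and the ratio in (15) at their central values.

| $(f,g)$ | $S_{fg}$ | $C_{fg}$ | Ratio in (15) |
|---|---|---|---|
| $(\ell^+,K_S)$ | $0.66\pm0.07$ | $-0.05\pm0.07$ | $0.57$ |
| $(K_S,\ell^-)$ | $0.76\pm0.07$ | $0.08\pm0.08$ | $0.58$ |
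| $(\ell^-,K_L)$ | $0.83\pm0.13$ | $0.11\pm0.14$ | $0.60$ |
| $(K_L,\ell^+)$ | $0.69\pm0.12$ | $-0.02\pm0.14$ | $0.58$ |

The four pairs form a cycle with positive sine coefficients, which Theorem 3 forbids. Under (T), at least one of them would have to be zero or negative. The least significant is more than five standard deviations above zero. For Gaussian errors, (T) is excluded at that level whatever the correlations. This significance is lower than the $14\sigma$ of [4], but the class of theories excluded is much larger. By Theorem 4, an explanation through rescattering needs $\tau_f\ge0.57$ in some channel, at the central values.

Theorem 2 dispenses with the $K_L$ sample. For $g=K_S$ and $f_{1,2}=\ell^\pm$, the left side of (1) is $1.43$ and the right side is $1.00$. The excess is $0.44\pm0.13$, with linear error propagation and correlations neglected.

These numbers are read from the published coefficients and are not a new fit. The BaBar fit sets $\Delta\Gamma=0$, which was found to have a negligible effect [14]. It also corrects for mistags. That correction affects the magnitudes used in (1) and (15), but not the signs used in the cycle test. The theorems themselves apply directly to uncorrected tag categories.

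Entanglement is not needed for the inequalities. The projector on the antisymmetric state is $(1-\Pi)/2$, where $\Pi$ exchanges the two mesons. A first decay into $f$ therefore leaves the partner in a state proportional to $(\mathrm{Tr}D_f)\,1-D_f$. Conversely, any normalized single-meson density matrix $\rho$ gives the same time distributions as a fictitious first decay with $D=1-\rho$.

For incoherent strong production, each tag class prepares a $\rho$ that is diagonal in flavour, whatever the mistag rate and production asymmetry. The corresponding $D$ is real. Thus (1) holds for two tag classes and one decay channel at a hadronic machine, once the decay-time acceptance is accounted for. The cycle test holds for two tag classes and two decay channels. For weak tags it is the more useful of the two, since its signal is linear in the dilution factor, whereas the violation of (1) is cubic.

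## 8. Outlook

The relation between temporal asymmetries and T violation, derived in [1,2] for ideal tags and hermitian evolution, extends to exact inequalities for arbitrary two-state mixing and uncalibrated tags. They test the T invariance of the dynamics without constructing a reversed transition. For distributions with a common channel, they contain everything that (T) implies for $C$ and $S$.

Two assumptions remain: the Weisskopf-Wigner evolution, and the reality of the observed decay matrices in the T-invariant limit. The second cannot be removed, but Theorem 4 shows that it would have to fail badly in the $B$ system. A fit of (4) to uncorrected tag categories at Belle II or the LHC would apply the complete T-invariant hypothesis to data. The analogous classification for CPT has not been attempted here.
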